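\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Mp}{M_{Pl}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\Lag}{\mathcal{L}}

\begin{document}

\begin{center}
{\LARGE\bf Plateau Inflation from\\[2mm] Weakly Broken Scale Invariance}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{4mm}
\centerline{\large\bf Abstract}
\begin{quote}
We show that dilaton inflation can give a small tensor-to-scalar ratio together with the large spectral index favored by recent data, while all anomalous dimensions stay below one percent. The dilaton is coupled through a quartic portal to a weakly interacting sector. There are no mass parameters, and the only cancellation imposed is that of the vacuum energy. At leading order all such sectors give the same one-parameter family of potentials, for which we solve the slow-roll dynamics in closed form. The potential has a plateau on each side of its minimum. We prove that the large-field plateau obeys $n_s\le 1-6/(4N+3)$, as do the standard dilaton potentials, the Starobinsky model and the quadratic polynomial attractor. A dilaton that rolls out from the origin evades this bound. With the $N\simeq51$ e-folds implied by reheating it gives, for example, $n_s=0.973$ and $r=0.004$.
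\end{quote}

\section{Introduction}

Inflation \cite{inflation,Starobinsky} needs a scalar potential that stays flat over a Planckian distance, and approximate scale invariance is an economical reason for such flatness. Cs\'aki, Kaloper, Serra and Terning \cite{CKST} identified the inflaton with the dilaton $\Phi$ whose vacuum expectation value (VEV) sets the Planck mass, and lifted its potential with operators of dimension $4-\epsilon$. They found that the anomalous dimension $\epsilon$ controls the tensor-to-scalar ratio: weak breaking gives $r\sim0.1$, and a small $r$ calls for strong breaking.

The data have since moved away from the weakly broken regime. The combination of Planck, ACT, SPT and BICEP/Keck gives \cite{data}
\begin{equation}
\begin{aligned}
n_s&=0.9682\pm0.0032\ , & r&<0.034 &&\text{(CMB)}\ ,\\
n_s&=0.9728\pm0.0029\ , & r&<0.035 &&\text{(CMB + DESI)}\ .
\end{aligned}
\label{data}
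\end{equation}
We will see that the potentials of \cite{CKST} now need $\epsilon>0.15$, and would need $\epsilon>0.6$ if $r<0.01$. The tilt is a separate difficulty. The second line of \eq{data} is $3.9\sigma$ away from the Starobinsky model with $N=51$ e-folds, although the shift between the two lines reflects a mild and unexplained tension between the data sets \cite{data}.

Later work on scale invariant inflation has addressed mainly the first difficulty. Salvio and Strumia \cite{agravity} noted that a flat vacuum with a dynamical Planck scale arises when a quartic coupling and its $\beta$-function vanish together. Kannike et al.\ \cite{Kannike} showed that a single weakly coupled field then gives quadratic inflation. Adding an $R^2$ term, they reported $0.003<r<0.13$ with $n_s\approx0.96$. Related models appear in \cite{Karam,Kubo}, and in Palatini gravity in \cite{Palatini}. Kubo et al.\ \cite{Kubo} reach $(n_s,r)=(0.972,0.010)$ and $(0.973,0.034)$ at $N=55$, but cancel the vacuum energy with a dimensionful constant. Radiative corrections to Higgs-like inflation \cite{ACTrad} and a no-scale extension of the Standard Model (SM) \cite{Cutrona} have also been fitted to the ACT results. The simple potential singled out in \cite{data} is the polynomial attractor $\varphi^2/(\varphi^2+\mu^2)$ \cite{poly}, which matches the second line of \eq{data} at $N\simeq55$.

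Here we address both difficulties with no mass parameter and with weak breaking only. We place the running couplings in a sector that communicates with the dilaton through a small portal. A heavy scalar in that sector adjusts as the dilaton rolls, and turns a logarithm into a plateau. Several ingredients are known. Two-field scale invariant potentials were studied in \cite{twofield}, flattening by heavy fields in \cite{flatten}, and the vacuum condition is that of \cite{agravity,Kannike}. In one limit our Lagrangian reduces to the scalar sector of the $R^2$ theory of \cite{Kannike}. What is new, to our knowledge, is the closed-form solution, the bound
\begin{equation}
n_s\le1-\frac{6}{4N+3}
\label{bound}
\end{equation}
on the branch that connects quadratic to Starobinsky inflation, and the demonstration that a second branch exceeds this bound. The bound also holds for the polynomial attractor and for the slow-roll potentials of \cite{CKST} at any $\epsilon$, and the quoted points of \cite{Kubo} respect it.

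We define the theory in section 2. Section 3 contains the solution, the bound and the predictions. Corrections are estimated in section 4. In section 5 we give an explicit matter sector and fix $N$ from reheating, and we summarize in section 6.

\section{The Setup}

We take a real singlet $\Phi$, odd under a $Z_2$ symmetry, and a renormalizable, weakly coupled hidden sector without mass parameters. One scalar direction $S$ of the hidden sector gets a VEV and gives mass to the hidden fields that couple to it. In the mostly plus signature,
\begin{equation}
\frac{\Lag}{\sqrt{-g}}=\tilde\xi\,\Phi^2R-\frac12(\nabla\Phi)^2-\frac1{12}S^2R-\frac12(\nabla S)^2-V(\Phi,S)+\dots\ ,
\label{jordan}
\end{equation}
with $\tilde\xi>0$. The dots stand for the other hidden fields and the SM. The hidden scalars are conformally coupled, a choice that is preserved by their own interactions at one loop. The dilaton couples to them only through small quartic portals. Scale invariance is broken by the running of the couplings, with a constant renormalization scale in the Jordan frame, and by nothing else.

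Let us integrate out the heavy hidden fields. Their masses are set by $S$, with the portals as small perturbations. The potential can therefore be expanded in $\Phi^2$, with coefficients that depend on the logarithm of $S$:
\begin{equation}
V=\lambda_\Phi\Phi^4-2\kappa(s)\,\Phi^2S^2+\lambda(s)\,S^4\ ,\qquad s=\ln\frac{S^2}{v^2}\ .
\label{VJ}
\end{equation}
Here $v=\langle S\rangle$, and we take $\lambda_\Phi,\kappa>0$. The running of $\lambda_\Phi$ is of second order in the dilaton couplings and will be negligible. Completing the square,
\begin{equation}
V=\lambda_\Phi\left(\Phi^2-c\,S^2\right)^2+\Lambda(s)\,S^4\ ,\qquad
c=\frac{\kappa}{\lambda_\Phi}\ ,\qquad \Lambda=\lambda-\frac{\kappa^2}{\lambda_\Phi}\ .
\label{square}
\end{equation}

We require a flat vacuum with both VEVs non-zero. The conditions $\partial_\Phi V=0$, $V=0$ and $\partial_SV=0$ give in turn
\begin{equation}
\langle\Phi\rangle^2=c\,v^2\ ,\qquad \Lambda(0)=0\ ,\qquad \Lambda'(0)=0\ .
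\label{vacuum}
\end{equation}
Primes will always denote $d/ds$. The last condition is not a tuning. It identifies $v$ with the scale at which the running coupling $\Lambda$ has its minimum, as usual in dimensional transmutation \cite{CW}. The middle condition is the tuning of the cosmological constant.

Let $\gamma\ll1$ be the typical size of the hidden anomalous dimensions. Each further derivative with respect to $s$ costs a factor of $\gamma$, so for a non-degenerate minimum
\begin{equation}
\Lambda(s)=b\,s^2\left[1+O(\gamma s)\right]\ ,\qquad c(s)=c(0)\left[1+O(\gamma s)\right]\ ,\qquad b>0\ .
\label{expand}
\end{equation}
We drop the $O(\gamma s)$ terms until section 4. The details of the hidden sector then enter only through $b$, and the shape of the potential depends only on
\begin{equation}
B=\frac{b}{\lambda_0}\ ,\qquad \lambda_0\equiv\lambda(0)=\frac{\kappa(0)^2}{\lambda_\Phi}\ .
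\end{equation}
This ratio need not vanish at weak coupling. The numerator is a two-loop quantity, but the denominator can be just as small. That is technically natural, because at $\kappa=0$ the two sectors interact only through gravity. We therefore work to all orders in $B$.

We pass to the Einstein frame of the dilaton, $g^E_{\mu\nu}=(\Phi/\langle\Phi\rangle)^2g_{\mu\nu}$, with $\Mp^2=2\tilde\xi\langle\Phi\rangle^2$. As in \cite{CKST}, the canonical inflaton $\varphi$ is defined by
\begin{equation}
u\equiv\ln\frac{\Phi^2}{\langle\Phi\rangle^2}=\frac{2\sqrt\xi\,\varphi}{\Mp}\ ,\qquad \frac1\xi=6+\frac1{2\tilde\xi}\ .
\end{equation}
Thus $\xi<1/6$, and $\xi\simeq1/6$ once $\tilde\xi$ is a few or larger. Since $S$ is conformally coupled, $\chi=S\langle\Phi\rangle/\Phi$ keeps a canonical kinetic term:
\begin{equation}
\frac{\Lag}{\sqrt{-g^E}}=\left(\frac{\Mp^2}{2}-\frac{\chi^2}{12}\right)R-\frac12(\nabla\varphi)^2-\frac12(\nabla\chi)^2-V_0\,U(u,x)\ ,
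\label{einstein}
\end{equation}
where $V_0=\lambda_0v^4$, $x=\chi^2/v^2$, $s=u+\ln x$ and
\begin{equation}
U(u,x)=(1-x)^2+B\,x^2\,(u+\ln x)^2\ .
\label{U2}
\end{equation}
We take $v^2\ll\Mp^2$. As we check in section 4, $\chi$ is then heavy, and its kinetic term and curvature coupling can be dropped.\footnote{For $\tilde\xi\to\infty$ the Jordan frame kinetic term of $\Phi$ is negligible. Eliminating $\Phi^2$ then produces $\tilde\xi c\,S^2R+\tilde\xi^2R^2/4\lambda_\Phi$. Our results with $\xi=1/6$ therefore also apply to the scalar sector of \cite{agravity,Kannike} at large non-minimal coupling, when the Weyl term is unimportant.}

\section{Inflaton Potentials at Weak Coupling}

We now minimize \eq{U2} over the heavy field and work out the observables. Throughout this section $n_s$, $r$ and $N$ are given by the standard first-order slow-roll expressions, with inflation ending at $\epsilon_V=1$.

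\subsection{A Valley with Two Plateaus}

It is useful to define the polynomials
\begin{equation}
\begin{aligned}
D&=1+Bs(1+s)\ , & E&=D+D'=1+B(1+3s+s^2)\ ,\\
Q&=1+B(1+s)^2\ , & P&=sQ=(1+s)D-1\ .
\end{aligned}
\label{polys}
\end{equation}
Using $\partial s/\partial x=1/x$ at fixed $u$, we find
\begin{equation}
\frac{\partial U}{\partial x}=2(xD-1)\ ,\qquad \frac{\partial^2U}{\partial x^2}=2E\ .
\label{Ux}
\end{equation}
Now $E\ge1-5B/4$ and $D\ge1-B/4$. For $0<B<4/5$, which we assume unless stated otherwise, $U$ is therefore strictly convex in $x$. Its slope tends to $-2$ as $x\to0$ and to $+\infty$ as $x\to\infty$. So at each $u$ there is exactly one minimum, and it lies on the curve
\begin{equation}
x=\frac1D\ ,\qquad u=s+\ln D\ ,\qquad \frac{du}{ds}=\frac ED>0\ .
\label{valley}
\end{equation}
Substituting in \eq{U2} gives the inflaton potential,
\begin{equation}
U=\frac{Bs^2Q}{D^2}=1-\frac{1-B+B(1+s)^2}{D^2}\ .
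\label{U1}
\end{equation}
Since $\partial U/\partial x=0$ along the valley, the slope is $dU/du=2Bx^2s=2Bs/D^2$. Hence
\begin{equation}
\frac{d\ln U}{du}=\frac2P\ .
\label{slope}
\end{equation}

The potential vanishes at $u=0$ and rises monotonically on both sides, with
\begin{equation}
U\simeq1-\frac1{Bu^2}\qquad\text{as }u\to\pm\infty\ .
\end{equation}
The origin of the plateaus is simple. The portal drives a condensate of $S$, which lowers the energy by about $\kappa^2\Phi^4/\lambda(s)$. In the vacuum this cancels $\lambda_\Phi\Phi^4$. Away from the vacuum $\lambda(s)$ grows in either direction, the gain from the condensate fades, and the scale invariant term $\lambda_\Phi\Phi^4$ is left. We call $s>0$ the large-field branch and $s<0$ the small-field branch.

Two limits are familiar. For $B\to0$ at fixed $u$ we have $U\simeq Bu^2$, the weak-breaking result of \cite{CKST,Kannike}. The large-field branch has $D,E>0$ for every $B$, and for $B\to\infty$ it gives $Bs\to e^u-1$ and $U\to(1-e^{-u})^2$. At $\xi=1/6$ this is the Starobinsky potential.

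\subsection{Slow-Roll Observables}

From \eq{slope} the slow-roll parameters are
\begin{equation}
\epsilon_V=\frac{8\xi}{P^2}\ ,\qquad \eta_V=\frac{8\xi\,(2-W)}{P^2}\ ,\qquad W\equiv\frac{dP}{du}=\frac{P'D}{E}\ .
\end{equation}
Since $P'=1+B(1+s)(1+3s)\ge1-B/3>0$, each branch has a single point $s_e$ at which inflation ends, fixed by $P(s_e)^2=8\xi$. The number of e-folds obeys $dN=P\,du/8\xi$. The last identity in \eq{polys} gives
\begin{equation}
P\,\frac{du}{ds}=P+(1+s)D'-\frac{D'}{D}\ ,
\end{equation}
which is the derivative of
\begin{equation}
G(s)=\frac{s^2}2+B\left(s+2s^2+\frac43s^3+\frac14s^4\right)-\ln D\ .
\label{G}
\end{equation}
For a mode that leaves the horizon at $s=s_\star$, the relations $r=16\epsilon_V$ and $n_s=1-6\epsilon_V+2\eta_V$ then yield
\begin{equation}
N=\frac{G(s_\star)-G(s_e)}{8\xi}\ ,\qquad r=\frac{128\,\xi}{P(s_\star)^2}\ ,\qquad n_s=1-\frac r8\left[1+W(s_\star)\right]\ .
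\label{main}
\end{equation}
This is the complete solution, for any $\xi$ and on both branches. The scalar amplitude $\mathcal P_s\simeq2.1\times10^{-9}$ fixes the overall scale through
\begin{equation}
V_0\,U(s_\star)=\tfrac32\pi^2\,\mathcal P_s\,r\,\Mp^4\ .
\label{norm}
\end{equation}

\subsection{A Bound on the Tilt}

Before evaluating \eq{main} we determine what the known potentials can do. In this subsection we set $\Mp=1$ and let $\varphi$ increase uphill. For any potential define $p=V/V_\varphi$ and $W=2p_\varphi$, where subscripts denote derivatives. In our model $p=|P|/4\sqrt\xi$, and this $W$ agrees with the previous one. In general
\begin{equation}
r=\frac8{p^2}\ ,\qquad 1-n_s=\frac{1+W}{p^2}\ ,\qquad dN=p\,d\varphi\ ,
\label{general}
\end{equation}
and so
\begin{equation}
\frac{d}{dN}\,\frac1{1-n_s}=\frac{W(1+W)-p\,W_\varphi}{(1+W)^2}\ .
\label{flow}
\end{equation}
Suppose that along the trajectory $W>0$ and
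\begin{equation}
C\equiv3p\,W_\varphi-(W-2)(W+1)\ge0\ .
\label{crit}
\end{equation}
Then the right side of \eq{flow} is at most $2/3$. At the end of inflation $p^2=1/2$, so $1/(1-n_s)\le1/2$ there. Integrating gives $1/(1-n_s)\le2N/3+1/2$, which is \eq{bound}. We now check the hypothesis in four cases.

\emph{Exponentials and powers.} Take $V\propto[(1-e^{-k\varphi})/k]^n$ with $n\ge1$ and either sign of $k$. With $k=\epsilon\sqrt\xi$, the case $n=2$ is the single-operator potential of \cite{CKST}, which includes the Starobinsky model. The case $n=1$ is the large-field form given there for the potential with a matter induced vacuum energy. The limit $k\to0$ gives the power laws. We have $W=2e^{k\varphi}/n=2/n+2kp$ and $p\,W_\varphi=W(W-2/n)/2$. Hence $C\ge(W-2)^2/2$.

\emph{The cosh potential.} For the remaining potential of \cite{CKST}, $V\propto\cosh k\varphi-1$, we have $W=1/\cosh^2(k\varphi/2)$ and $p\,W_\varphi=W(W-1)$. Hence $C=2(W^2-W+1)>0$.

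\emph{The polynomial attractor.} For $V\propto q/(1+q)$ with $q=\varphi^2/\mu^2$, we have $W=1+3q$ and $p\,W_\varphi=3q(1+q)$. Hence $C=6q+2>0$.

\emph{The large-field branch, for any $B>0$.} Here $p\,W_\varphi=WPW'/2P'$ and
\begin{equation}
W-1=\frac{BsT}{E}>0\ ,\qquad T=1+(1+3s)Q\ .
\end{equation}
Taking logarithmic derivatives,
\begin{equation}
\frac{3W'}{W-1}-\frac{2P'}{P}=\frac1s+\frac{3T'}T-\frac{3E'}E-\frac{2Q'}Q=\frac{F}{sTEQ}\ ,
\end{equation}
where multiplying out gives
\begin{align}
F={}&2+12s+B\,(5+28s+54s^2+24s^3)\nonumber\\
&+B^2(4+28s+82s^2+116s^3+70s^4+12s^5)\nonumber\\
&+B^3(1+12s+52s^2+112s^3+129s^4+76s^5+18s^6)\ .
\end{align}
All coefficients are positive. For $s>0$ it follows that $3p\,W_\varphi>W(W-1)$, and so $C>2$.

Thus \eq{bound} holds in all four cases, for all values of the parameters. At $N=51$ it reads $n_s\le0.9710$.

The same formulas show how much breaking the potentials of \cite{CKST} require. The cosh potential has $1-n_s\le r/4$ and is excluded by \eq{data}. The exponentials have $1-n_s=(1+2/n)\,r/8+k\sqrt{r/2}$. With $n\ge1$ and $\xi<1/6$ this implies, in the observed range,
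\begin{equation}
\epsilon>\sqrt{\frac{12}{r}}\left(1-n_s-\frac{3r}8\right)\ .
\label{epsmin}
\end{equation}
Even at the $2\sigma$ upper limit $n_s=0.9786$, one needs $\epsilon>0.15$ for $r<0.035$ and $\epsilon>0.6$ for $r<0.01$.

\subsection{Rolling Out from the Origin}

The small-field branch behaves differently. At fixed $B$ and large $|s|$, up to relative corrections of order $1/s^2$,
\begin{equation}
G\simeq\frac{Bs^4}4\Big(1+\frac{16}{3s}\Big)\ ,\qquad P^2\simeq B^2s^6\Big(1+\frac4s\Big)\ ,\qquad W\simeq3Bs^2\Big(1-\frac2{3s}\Big)\ .
\end{equation}
Inserting these in \eq{main},
\begin{equation}
N(1-n_s)=\frac32+\frac1{s_\star}+O(s_\star^{-2})\ ,\qquad |s_\star|\simeq\left(\frac{32\,\xi N}{B}\right)^{1/4}\ .
\end{equation}
The bound (\ref{bound}) would require $N(1-n_s)\ge3/2-O(1/N)$. For $s_\star<0$ the correction is negative and falls only as $N^{-1/4}$. The small-field branch therefore violates the bound at large enough $N$, for every $\xi$ and every $B<4/5$.

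The violation is already present at realistic $N$. Table~\ref{tab} lists the predictions for $\xi=1/6$ and $N=51$, the value derived in section 5. Each row can be checked by substitution in \eq{main}, which requires $G(s_\star)-G(s_e)=68$.

\begin{table}[ht]
\centering
\begin{tabular}{lccccccc}
\hline
branch & $B$ & $s_e$ & $s_\star$ & $|P(s_\star)|$ & $W(s_\star)$ & $n_s$ & $r$\\
\hline
small field & 0.03 & $-1.154$ & $-9.206$ & 27.8 & 8.99 & 0.9655 & 0.028\\
 & 0.07 & $-1.153$ & $-8.206$ & 38.0 & 16.3 & 0.9680 & 0.015\\
 & 0.2 & $-1.150$ & $-6.990$ & 57.2 & 34.5 & 0.9710 & 0.0065\\
 & 0.4 & $-1.145$ & $-6.261$ & 75.6 & 56.9 & 0.9729 & 0.0037\\
 & 0.7 & $-1.139$ & $-5.731$ & 95.5 & 86.2 & 0.9745 & 0.0023\\
large field & 0.4 & 0.578 & 3.803 & 38.9 & 17.6 & 0.9673 & 0.014\\
\hline
\end{tabular}
\caption{Leading-order predictions for $\xi=1/6$ and $N=51$.}
\label{tab}
\end{table}

All rows satisfy the limit on $r$, and they span a factor of more than twenty in $B$. The two central values in \eq{data} are reached at $B\simeq0.07$ and $B\simeq0.4$. The second lies above the bound (\ref{bound}), so none of the potentials of section 3.3 can reproduce it at this $N$. At that point the observed modes leave the horizon at $\Phi\simeq0.16\,\langle\Phi\rangle$. Present errors do not exclude potentials that come close to saturating the bound.

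The tensor signal cannot be made arbitrarily small on this branch. For $\xi=1/6$, $B<4/5$ and $N\le60$,
\begin{equation}
r>10^{-3}\ .
\label{floor}
\end{equation}
To see this, put $z=-s$ and write $G=z^2/2+Bzh-\ln D$, with $h=z^3/4-4z^2/3+2z-1$. At the end of inflation $z\le|P|=\sqrt{4/3}$, so $h\le-(1-z)^2\le0$. With $D>4/5$ this gives $G(s_e)<1$, and hence $G(s_\star)<81$. Now suppose that $r\le10^{-3}$. Then $|P|=z+Bz(z-1)^2>146$ at horizon exit, which forces $z>6.2$. The cubic $h-0.7(z-1)^2$ is positive at $z=6.2$ and increasing beyond it. In this range we also have $z^2/2>0.7z$ and $D<|P|$. Thus $G(s_\star)>0.7|P|-\ln|P|>97$, a contradiction.

\section{Regime of Validity and Higher Order Corrections}

The solution above is the leading term of an expansion in $v^2/\Mp^2$, in $\gamma s$ and in the slow-roll parameters. We now estimate the neglected terms, using as a benchmark
\begin{equation}
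B=0.4\ ,\qquad v=0.3\,\Mp\ ,\qquad \tilde\xi=50\ .
\label{bench}
\end{equation}
Here $U(s_\star)=0.94$, and \eq{norm} gives $V_0=1.2\times10^{-10}\Mp^4$. The couplings are
\begin{equation}
\lambda_0=1.5\times10^{-8}\ ,\quad \kappa=1.4\times10^{-7}\ ,\quad \lambda_\Phi=1.2\times10^{-6}\ ,\quad b=6.1\times10^{-9}\ .
\label{couplings}
\end{equation}

Consider first the heavy field. From \eq{Ux} its mass is $m_\chi^2=8V_0E/(v^2D)$. The identity $D'^2=4BD-B(4-B)$ implies $(D'/D)^2\le4B/(4-B)$. Since $3\Mp^2H^2\simeq V_0U<V_0$, we have everywhere on the valley
\begin{equation}
\frac{m_\chi^2}{H^2}\ge24\,\omega\,\frac{\Mp^2}{v^2}\ ,\qquad \omega\equiv\min\frac ED=1-2\sqrt{\frac B{4-B}}\ .
\label{heavy}
\end{equation}
For the benchmark $\omega=1/3$ and $m_\chi^2>88H^2$, so isocurvature modes are not excited. The motion of $\chi$ corrects the inflaton kinetic term by the fraction
\begin{equation}
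\left(\frac{d\chi}{d\varphi}\right)^2=\frac{\xi v^2}{\Mp^2}\,\frac{D'^2}{DE^2}\le\frac{\xi v^2}{\Mp^2}\,\frac{(1-\omega)^2}{\omega^2(1-B/4)}\ .
\end{equation}
This is $2.5\times10^{-4}$ at horizon exit. It peaks during the last e-fold, where it is still below $0.07$. As $B\to4/5$ we have $\omega\to0$, and a smaller $v$ is needed to control that last e-fold. For $B>4/5$ the small-field valley develops a fold, a case we do not treat.

The bending of the valley gives a sound speed $c_s^{-2}\simeq1+4\dot\theta^2/m_\chi^2$, where $\dot\theta$ is the turning rate \cite{turn}. Here $\dot\theta\simeq\dot\varphi\,d^2\chi/d\varphi^2$, so $c_s^{-2}-1=O(\epsilon_Vv^4/\Mp^4)$ is negligible. Removing the $\chi^2R$ term in \eq{einstein} multiplies the potential by $1+v^2x/3\Mp^2+\dots$. Since $1-U\simeq x$ on the plateau, the slope changes by a fraction of order $v^2/3\Mp^2=0.03$. A non-conformal coupling of $S$ would change the coefficient of this correction.

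Next consider loops. The $O(\gamma s)$ terms in \eq{expand} act as a slow drift of $B$, and in the model of section 5 the couplings drift by less than $2\%$ during the observable e-folds. Loops of $\chi$ contribute about $m_\chi^4/64\pi^2\sim\lambda_0V_0$, and the portal corrects $\lambda_\Phi$ by a fraction $\kappa^2/(16\pi^2\lambda_\Phi)\sim\lambda_0/16\pi^2$. Inflaton and graviton loops contribute $O(H^4)$. These last three effects are far smaller than the depth $V_0(1-U)$ that drives the motion.

Altogether we expect relative corrections of a few percent to $r$ and $1-n_s$, comparable to those from second order in slow roll. The entries for $n_s$ in Table~\ref{tab} should thus be trusted to about $10^{-3}$.

There is no low cutoff associated with $\tilde\xi$, which enters \eq{einstein} only through $\xi<1/6$. The derivative interactions are of gravitational strength, and the others are proportional to $V_0$. We do rely on the matter Lagrangian being polynomial. An operator such as $S^6/\Phi^2$ is scale invariant, and with a coefficient of order one it would spoil the potential. Two-loop graphs with a graviton and a heavy field of mass $m$ generate it at the level $m^6/[(16\pi^2)^2\Mp^2]\sim b\chi^6/\Mp^2$, which is another correction of relative order $v^2/\Mp^2$. We assume that the ultraviolet completion of gravity does not generate it at a higher level.

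\section{An Explicit Matter Sector and Reheating}

It remains to exhibit a hidden sector with $b>0$. We use a version of the minimal sector of \cite{Kannike}, with a second real scalar $\sigma$ and a Dirac fermion $\psi$:
\begin{equation}
-\Lag_{\rm int}=\frac{\lambda_S}4S^4+\frac\rho4S^2\sigma^2+\frac{\lambda_\sigma}4\sigma^4+y\,S\bar\psi\psi\ .
\end{equation}
This form is enforced by $\sigma\to-\sigma$ and by $S\to-S$, $\psi\to\gamma_5\psi$. A portal $\Phi^2\sigma^2$ of order $\kappa$ only contributes to the slow running of $c$. Neglecting the portals, the one-loop equations \cite{RGE} in $t=\ln\mu$ are
\begin{equation}
\begin{aligned}
16\pi^2\frac{d\lambda_S}{dt}&=18\lambda_S^2+8y^2\lambda_S+\frac{\rho^2}2-8y^4\ , & 16\pi^2\frac{dy}{dt}&=5y^3\ ,\\
16\pi^2\frac{d\rho}{dt}&=\rho\,(4\rho+6\lambda_S+6\lambda_\sigma+4y^2)\ , & 16\pi^2\frac{d\lambda_\sigma}{dt}&=18\lambda_\sigma^2+\frac{\rho^2}2\ .
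\end{aligned}
\label{rge}
\end{equation}
Near the vacuum $\lambda_S$ can be neglected on the right side, so it is stationary where $\rho=4y^2$. The ratio $\rho/y^2$ is strictly increasing at that point. Nearby trajectories therefore also cross it, and no second tuning is involved. Differentiating once more,
\begin{equation}
(16\pi^2)^2\,\frac{d^2\lambda_S}{dt^2}=\rho^2(4\rho+6\lambda_\sigma+4y^2)-160y^6=32\,y^4(5y^2+3\lambda_\sigma)\ .
\end{equation}
At leading logarithmic order $\lambda=\lambda_S/4$ and $ds=2\,dt$, so
\begin{equation}
b=\frac{y^4(5y^2+3\lambda_\sigma)}{(16\pi^2)^2}>0\ .
\end{equation}

For $\lambda_\sigma=y^2$, the value of $b$ in \eq{couplings} corresponds to $y=0.16$ and $\rho=0.11$. The fields $\sigma$ and $\psi$ have masses of order $10^{-2}\Mp$ at horizon exit, far above $H$. The fastest running among $y^2$, $\rho$ and $\lambda_\sigma$ is $d\ln\rho/dt=26y^2/16\pi^2=0.004$, over a range $|s_\star|/2\simeq3$. The anomalous dimensions of the marginal operators are the eigenvalues of the Jacobian of \eq{rge}. The Yukawa eigenvalue is $15y^2/16\pi^2$, and the quartic block is
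\begin{equation}
\frac{y^2}{16\pi^2}\begin{pmatrix}8&4&0\\24&42&24\\0&4&36\end{pmatrix}\ ,
\end{equation}
with largest eigenvalue $51y^2/16\pi^2\simeq0.009$. By comparison, \eq{epsmin} requires $\epsilon>1.4$ for the same $n_s$ and $r$, even if $N$ is left free.

We turn to reheating. Expanding \eq{U1} around its minimum,
\begin{equation}
m_\varphi^2=\frac{8\xi B}{1+B}\,\frac{V_0}{\Mp^2}\ ,
\end{equation}
so $m_\varphi\simeq1.7\times10^{13}\GeV$ for the benchmark. The lightest hidden particle is $\chi$, with $m_\chi\simeq3\times10^{14}\GeV$, and the inflaton cannot decay into the hidden sector. We take the Higgs doublet to be minimally coupled in the Jordan frame, with portals to $\Phi$ and $S$ small enough to preserve the weak scale. The dominant decay is then into the Higgs and longitudinal gauge bosons, with the rate found in \cite{CKST},
\begin{equation}
\Gamma\simeq\frac{\xi\,m_\varphi^3}{8\pi\Mp^2}\simeq5\GeV\ .
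\end{equation}
The energy density at reheating is $\varrho_{RH}\simeq3\Gamma^2\Mp^2$, which corresponds to $T_{RH}\simeq2\times10^9\GeV$.

For oscillations in a quadratic minimum, SM radiation and a pivot scale of $0.05\,{\rm Mpc}^{-1}$, the standard matching relation \cite{Planck} is
\begin{equation}
N\simeq61.2+\frac14\ln\frac{V_\star^2}{\Mp^4\,\varrho_e}+\frac1{12}\ln\frac{\varrho_{RH}}{\varrho_e}\ .
\end{equation}
With $V_\star=V_0U(s_\star)$ and $\varrho_e\simeq\frac32V_0U(s_e)\simeq9\times10^{-11}\Mp^4$, we find $N\simeq61.2-5.6-4.8\simeq51$. The tilt in Table~\ref{tab} therefore needs neither prompt reheating nor an unusual equation of state.

\section{Summary}

Our results follow from three assumptions:
\begin{itemize}
\item The Lagrangian has no mass parameters, and a dilaton VEV sets the Planck scale.
\item Scale invariance is broken by the running of a weakly coupled, renormalizable sector. This sector has a sub-Planckian VEV and couples to the dilaton through a small portal.
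\item The vacuum energy is tuned to zero.
\end{itemize}
At leading order the inflaton potential is then given by Eqs.~(\ref{valley}) and (\ref{U1}), whatever the field content of that sector, and its predictions by \eq{main}.

The link between small $r$ and strong breaking found in \cite{CKST} does not survive a heavy field that responds to the dilaton. In our example, anomalous dimensions below $0.01$ give $r=0.004$. The theory also passes the limit $n_s\le1-6/(4N+3)$ obeyed by the earlier dilaton potentials, by the quadratic polynomial attractor, and by its own branch between quadratic and Starobinsky inflation. It does so when the dilaton starts near the origin, and it then reproduces either central value in \eq{data} with the number of e-folds set by its own reheating.

We have not explained the cosmological constant, the choice of branch, or why $B$ lies between a few hundredths and one. Given these, the model is predictive. For $\xi\simeq1/6$, a measurement of $n_s$ fixes $B$ and hence $r$: one expects $r\simeq0.015$ if $n_s=0.968$, and $r\simeq0.004$ if $n_s=0.973$. Both values are within reach of experiments that aim at an error of $10^{-3}$ on $r$ \cite{data}.

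\end{document}
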